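\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BM}{\mathbb{W}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\QEDB}{\hfill\ensuremath{\square}}

\title{\bf Detecting shared changepoints under arbitrary serial dependence and local changes: finite-sample error control and the minimax boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Theory for high-dimensional changepoint detection usually assumes that the data are independent or weakly dependent over time, and that there are long stretches in which no variate changes. We remove both assumptions. Our method, TENT, controls false positives in finite samples whenever the variates are independent of one another and stationary between changes. It needs no mixing, moment or ergodicity condition, and works with any likelihood and any number of variates. For changes in mean, we find the minimax detection boundary when each of $d$ variates of length $n$ also has its own local changes at rate $\lambda$, and show that TENT attains it adaptively in nearly linear time. Without local changes, and once about $\log n$ variates are affected, this is the known boundary for independent Gaussian noise. With local changes there is a new regime, governed by chance coincidences, in which sparse changes are harder to detect than dense ones. There we also find the sharp constant: for small jumps of order $\kappa$, the boundary is reached when the $\ell_1$ norm of the change equals $\sqrt{12\,d\lambda\log(n\kappa^2)}$.
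\end{abstract}

\section{Introduction}

A change that is too small to be seen in one series can be obvious when it occurs in many series at once. For changes in mean under independent Gaussian noise, the gain from pooling is now well understood. See Chan and Walther (2015), Enikeeva and Harchaoui (2019) and Liu et al.\ (2021) for testing, and Pilliat et al.\ (2023) and Moen et al.\ (2024) for multiple changes.

Our starting point is the SUBSET method of Tickle et al.\ (2021). It pools penalised likelihood ratios across variates, and was used to separate worldwide from regional changes in the incidence of terrorism. That work leaves two problems open.

The first is dependence over time, which its authors list among the main limitations of the method. A small error in the null mean of each variate's statistic is added $d$ times, while the sum fluctuates only on the scale $\sqrt d$. Even mild misspecification can therefore cause false positives when $d$ is large.

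The second is that most changes in such data are local. If every variate changes now and then for reasons of its own, then for large $d$ some variate is changing at almost every time, and several will change together by chance. Existing optimality theory then says little. In particular, it does not say when a shared change can be told apart from a coincidence.

We address both problems with one procedure. It rests on an inequality: a non-negative stationary sequence, divided by its triangular moving average, has mean at most one. Such ratios can be multiplied across variates, which gives error control under all stationary laws (Theorem~\ref{valid}). For general data types and dependence, the resulting test is within constant factors of one that knows the distributions (Theorem~\ref{general}). Our main results concern a shared change in mean among local changes. We determine its minimax detection boundary for every sparsity, jump size and spacing (Theorems~\ref{upper} and~\ref{lower}), and find the sharp constant in the regime where coincidences are the obstacle (Theorem~\ref{sharp}).

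\section{Background}

High-dimensional tests that allow serial dependence are generally justified asymptotically under weak dependence conditions. Examples are Jirak (2015) and, recently, Wang et al.\ (2026) and Bastian et al.\ (2026). Liu et al.\ (2021) obtain minimax rates under temporal dependence for Gaussian noise and dense changes. Hore and Ramdas (2026) give finite-sample confidence sets for the location of a change under exchangeability or $m$-dependence.

Shared and local changes are distinguished in the Bayesian model of Fan and Mackey (2017), and in work on copy number aberrations. The closest null hypothesis to ours is that of Walter et al.\ (2015), who test whether independent sequences are stationary by shifting each one cyclically. They prove that the $p$-values are consistent as the length grows, with the number of sequences fixed. We know of no earlier detection boundary for a shared change among local ones.

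We observe $y_{i,t}$ for $i=1,\ldots,d$ and $t=1,\ldots,n$. Unless stated otherwise, the $d$ variates are independent. Their laws, and even their sample spaces, may differ. Write $(a,b]=\{a+1,\ldots,b\}$. A sequence is \emph{stationary on} $(a,b]$ if $(y_{a+1},\ldots,y_{b-1})$ and $(y_{a+2},\ldots,y_b)$ have the same law. A real sequence has \emph{stationary differences} there if this holds for its successive differences, which is a weaker requirement. The interval \emph{contains} a change at $\tau$ if $a<\tau<b$.

To study power against a change in mean, we suppose that on a window $(\tau-r,\tau+r]\subseteq(0,n]$,
\begin{equation}\label{model}
y_{i,t}=\Delta_i\one\{t>\tau\}+B_{i,t}+\epsilon_{i,t}.
\end{equation}
The three terms are as follows.
\begin{itemize}
\item The vector $\Delta$ is the \emph{shared change}. Its affected set is $\cS=\{i:\Delta_i\ne0\}$, and $s=|\cS|$.
\item The process $B_i$ carries the \emph{local changes}. Its increments $B_{i,u+1}-B_{i,u}$ are i.i.d., independent of $\epsilon_i$, and non-zero with probability at most $\lambda$. Its starting level and the law of its jumps are arbitrary and unknown, and may depend on $i$.
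\item The noise $\epsilon_i$ is stationary and satisfies $\E\exp(\sum_t v_t\epsilon_{i,t})\le\exp(\|v\|_2^2/2)$ for all $v$. It is either i.i.d.\ or equal in law to $-\epsilon_i$. Any centred stationary Gaussian process whose absolute autocovariances sum to at most one is allowed.
\end{itemize}
No model is assumed outside the window. Thus $r$ can be as large as the distance to the nearest other shared change or end of the data, however many local changes lie in between.

\section{TENT}

\subsection{Detecting a Single Changepoint}

A \emph{score} is specified by positive integers $b,\delta,M$ and, for each variate, a finite non-negative function of $2b$ consecutive observations. Let $\ell_{i,t}$ be the value of that function on the block $(t-b,t+b]$. It should be large when the block suggests a change at $t$. For example, it could be the exponential of the thresholded log-likelihood ratio used in SUBSET. Define
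\begin{equation}\label{stat}
\bar\ell_{i,t}=\sum_{|j|<M}\frac{M-|j|}{M^2}\,\ell_{i,t+j\delta},
\qquad
S_t=\sum_{i=1}^d\log\frac{\ell_{i,t}}{\bar\ell_{i,t}},
\end{equation}
with $0/0=0$. The statistic uses only the interval $I_t=(t-b-(M-1)\delta,\;t+b+(M-1)\delta]$.

\begin{theorem}\label{valid}
If every variate is stationary on $I_t$, then $\E e^{S_t}\le1$, and so $\PP(S_t\ge\beta)\le e^{-\beta}$ for all $\beta$. If the score is unchanged by adding a constant to a block, stationary differences suffice. If the variates are dependent but can be split into $q$ groups, each made up of independent variates, then $\E e^{S_t/q}\le1$.
\end{theorem}
\noindent\textbf{Proof}: Deferred, like all proofs of theorems, to Section~\ref{sec:proofs} of the Supplementary Material.

The shape of the weights matters. With a flat average of three terms, the sequence $0,1,0,1,\ldots$ with a random phase gives a ratio of mean $3/2$. The product over $d$ such variates would have mean $(3/2)^d$.

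Our next result shows that this protection costs little, whatever the type of data. Suppose that each variate is stationary on $(\tau-100b,\tau]$ and on $(\tau,\tau+100b]$. Let $Q_i^-$ and $Q_i^+$ be the laws of a block of length $2b$ on the two sides, and let $P_i$ be the law of the central block $(\tau-b,\tau+b]$. These laws may be mixtures in which the variate is affected with small probability. Put $Q_i=(Q_i^-+Q_i^+)/2$, assume that $f_i=dP_i/dQ_i$ exists, and let $H_i^2=1-\int\sqrt{f_i}\,dQ_i$ be the squared Hellinger distance.

\begin{theorem}\label{general}
The score $\min\{f_i,16\}$, with $\delta=b$ and $M=100$, satisfies
\[
\PP(S_\tau<\beta)\le\exp\Big(\frac\beta3-\frac16\sum_iH_i^2\Big).
\]
Conversely, if $\max_iH_i^2\le1/2$ and some test of $\bigotimes_iQ_i$ against $\bigotimes_iP_i$ has both error probabilities at most $e^{-\beta}$, then $\sum_iH_i^2\ge(\beta-2)/4$.
\end{theorem}

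Both of our error probabilities are therefore at most $e^{-\beta}$ once $\sum_iH_i^2\ge8\beta$. Compared with an oracle that knows the laws and sees the central block, we lose a constant factor in information and in window length. The laws are needed only to choose a good score. A wrong guess can reduce power, but cannot inflate the false positive rate.

\subsection{Triangular E-values for Non-stationarity in Time}

The full procedure, TENT (\textbf{T}riangular \textbf{E}-values for \textbf{N}on-stationarity in \textbf{T}ime), takes a list of $J$ scores and a level $\alpha$, and sets
\[
\beta=\log(nJ/\alpha).
\]
It calls $I_t\subseteq(0,n]$ \emph{significant} if $S_t\ge\beta$ for the corresponding score. It then goes through the significant intervals from shortest to longest, and reports each one that is disjoint from those already reported. This selection rule follows Baranowski et al.\ (2019) and Fryzlewicz (2024).

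By Theorem~\ref{valid} and a union bound, with probability at least $1-\alpha$ every reported interval is one on which some variate is non-stationary. In particular, for piecewise stationary data the number of reported intervals is a lower confidence bound for the number of changepoints.

\subsection{Theory for a Change in Mean}

Call a procedure \emph{$\alpha$-valid} if, for every law with independent variates, it has probability at most $\alpha$ of reporting any interval on which all variates have stationary differences. Local changes alone are then no reason to report an interval, since $B_i+\epsilon_i$ has stationary differences.

We build two kinds of score from the moving differences
\[
W_{i,t}(l)=\frac1l\sum_{j=1}^l(y_{i,t+j}-y_{i,t+1-j}).
\]
The \emph{dense score} with parameters $(h,\theta)$ has $b=3h$, $\delta=4h$, $M=2$ and
\[
\ell_{i,t}=1+\theta\big(1-e^{-Z_{i,t}^2/2}\big),\qquad
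Z_{i,t}=\frac{\sqrt h}4\{W_{i,t}(h)-W_{i,t+2h}(h)\}.
\]
The \emph{sparse score} with parameters $(k^2,g,h,M,\theta)$, where $h/g\in\{1,2,4,\ldots\}$, has $b=h$, $\delta=1$ and
\[
\ell_{i,t}=1+\theta F_{i,t},\qquad
F_{i,t}=\one\big\{|W_{i,t}(l)|\ge k/2\text{ for every }l=g,2g,4g,\ldots,h\big\}.
\]
In the flag $F_{i,t}$, the longest bandwidth confirms that there is a jump, and the shorter ones confirm that it is close to $t$.

We run TENT with all of these scores whose parameters are powers of two in $[(nd)^{-1},nd]$, with $g,h,M\ge1$. This procedure is $\alpha$-valid and needs no knowledge of $s$, $r$, $\lambda$ or the jump sizes. It has $J=O(\log^5(nd))$, so $\beta$ is of order $\log(n/\alpha)$ when $d\le e^n$.

To state the boundary, put $\bar\kappa=\min\{\kappa,1\}$ and
\begin{equation}\label{info}
\chi=\min\Big\{\cosh(\kappa^2r)-1,\ \frac{\bar\kappa^4}{\lambda^2},\ \frac{\bar\kappa^2}{\lambda}\Big\},
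\qquad
\I=s\log\Big(1+\min\Big\{\frac{s\chi}{d},\ r\bar\kappa^2\Big\}\Big).
\end{equation}
The terms involving $\lambda$ are omitted when $\lambda=0$.

\begin{theorem}\label{upper}
There is an absolute constant $C$ with the following property. Suppose that (\ref{model}) holds with $r\ge C$ and $\lambda\le1/C$, and that $|\Delta_i|\ge C\kappa$ for at least half of the $s$ affected variates. If $\I\ge C\beta$, then with probability at least $1-e^{-s}-e^{-\beta}$, TENT reports an interval inside $(\tau-r,\tau+r]$.
\end{theorem}

Suppose that the whole series consists of local changes, noise and $m$ shared changes, and that the $j$th shared change meets these conditions with sparsity $s_j$. Combining the theorem with validity, with probability at least $1-2\alpha-\sum_je^{-s_j}$ TENT reports exactly $m$ intervals, one containing each shared change. The theorem also applies to any shorter window that meets the conditions, so it bounds the lengths of these intervals.

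\begin{theorem}\label{lower}
There is an absolute constant $C$ with the following property. Let $1\le s\le d$, $\kappa>0$, $1\le r\le n/2$ and $0\le\lambda\le1$. For every $\alpha$-valid procedure there is a law satisfying (\ref{model}) at some $\tau$, with i.i.d.\ $N(0,1)$ noise and $s$ jumps of absolute size $\kappa$, under which the procedure reports an interval inside $(\tau-r,\tau+r]$ with probability at most
\[
\alpha+\big(4\alpha r\,e^{C\I}/n\big)^{1/2}.
\]
If $s\chi/d\le r\bar\kappa^2$, this holds even for procedures that have level $\alpha$ under just one known null law, made up of local changes and i.i.d.\ $N(0,1)$ noise.
\end{theorem}

The two theorems match, up to constant factors in $\kappa$ and $\I$, whenever $\beta\asymp\log\{n/(r\alpha)\}$. For $d\le e^n$ this covers $\alpha=1/n$ with any $r$, and fixed $\alpha$ with $r\le n^{1-c}$ for fixed $c>0$. In both cases the boundary is $\I\asymp\log n$.

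The boundary has a simple form when $s\gtrsim\log n$. Put $z=\sqrt{d\log n}/s$. We then need $\chi\gtrsim z^2$, which means $\kappa^2r\gtrsim\log(1+z)$ and $\bar\kappa^2\gtrsim\lambda(z+z^2)$. The remaining requirement, $r\bar\kappa^2\gtrsim(\log n)/s$, follows from these. If $s^2\ll\lambda d\log n$, no jump size is large enough. If $s^2\gtrsim\lambda d\log n$, the smallest detectable squared norm is
\begin{equation}\label{rate}
s\kappa^2\ \asymp\ \frac sr\log\Big(1+\frac{\sqrt{d\log n}}s\Big)\ +\ \lambda\sqrt{d\log n}\ +\ \frac{\lambda d\log n}{s}.
\end{equation}
The first term is due to noise. The second is due to masking: each variate is informative only up to its own nearest local change. The third is due to coincidences: the jumps must be located precisely enough to show that their alignment is not an accident. This term decreases in $s$. Where it dominates, a sparse change is harder to detect than a dense change of the same Euclidean norm, which reverses the usual ordering.

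We next find the sharp constant in the coincidence regime. Let (\ref{model}) hold on all of $(0,n]$, with i.i.d.\ $N(0,1)$ noise and unknown $\tau\in[r,n-r]$, where $r\le n/4$. Suppose that the non-zero $|\Delta_i|$ lie in $[\kappa,A\kappa]$ for a fixed $A\ge1$. Let $d,\lambda,\kappa,r$ depend on $n$, put $x=\kappa^2/\lambda$ and $L=\log(n\kappa^2)$, and assume that
\begin{equation}\label{regime}
\kappa\to0,\qquad x\to\infty,\qquad \frac{\kappa^2r}{\log x}\to\infty,\qquad \frac d{xL}\to\infty .
\end{equation}
One example is $d=n$, $\kappa^2=n^{-1/4}$, $\lambda=n^{-1/2}$ and $r=n/4$.

\begin{theorem}\label{sharp}
Assume (\ref{regime}), fix $\eta\in(0,1)$, and let $\rho=\sqrt{12\,d\lambda\log(n\kappa^2)}$.
\begin{enumerate}
\item[(a)] There is a procedure based on (\ref{stat}) which is $\alpha$-valid with $\alpha\to0$, and which reports an interval inside $(\tau-r,\tau+r]$ with probability tending to one. This holds uniformly over $\tau$, over $\|\Delta\|_1\ge(1+\eta)\rho$, and over the laws of the local changes.
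\item[(b)] There is a law for the local changes under which every test of $\Delta=0$ against $\|\Delta\|_1\ge(1-\eta)\rho$ has Type I and worst-case Type II error probabilities summing to at least $1-o(1)$.
\end{enumerate}
\end{theorem}

The procedure in (a) is tuned to $\kappa,\lambda,r,A$ and $\eta$. The tests in (b) may know the null law exactly. In this regime, therefore, validity under every law with stationary differences costs nothing to first order.

\subsection{Relationship to Other Multivariate Changepoint Tests}

For i.i.d.\ Gaussian noise, Pilliat et al.\ (2023) detect a change when
\[
r\|\Delta\|_2^2\gtrsim s\log\big\{1+\sqrt{d\log(n/r)}/s\big\}+\log(n/r),
\]
and show that this is minimax. Moen et al.\ (2024) obtain a similar condition with $\log n$. When $\lambda=0$, (\ref{rate}) recovers this rate, in its $\log n$ form, under our much larger null hypothesis. Their results also cover a change carried by a single variate. By Theorem~\ref{lower}, no $\alpha$-valid procedure can do that in general, and the term $r\bar\kappa^2$ in (\ref{info}) measures the price.

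In those papers, $r$ is the distance to the nearest change in any variate. With local changes at rate $\lambda\in[1/r,1/d]$, that distance is typically of order $1/(d\lambda)$. For a dense change their condition becomes $\|\Delta\|_2^2\gtrsim d\lambda\sqrt{d\log n}$, up to the form of the logarithm. This is $d$ times larger than (\ref{rate}).

Multiplying independent e-values is standard (Vovk and Wang, 2021). So is dividing a statistic by its average over a compact group of symmetries (Koning, 2023), but a finite stretch of a stationary process has no such group. We use instead the mass transport argument (H\"aggstr\"om, 1997); related shift identities appear in Dieker and Yakir (2014). Harris (2020) gave a finite-sample shift test for the independence of two series, one of them stationary. It loses a factor of two, which we could not afford to lose once per variate. The constant in Theorem~\ref{sharp} comes from the classical limiting likelihood ratio for the location of a jump (Ibragimov and Has'minskii, 1981).

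\section{Conclusions}

We have shown that independence across variates can replace every assumption on dependence over time when calibrating a changepoint test. We have also determined when a shared change in mean can be detected among local ones.

Some restriction on dependence across variates is unavoidable. If one shared change is placed uniformly among the $2r-1$ positions of the window, then every variate has stationary differences there. A procedure valid for that law has power at most $(2r-1)\alpha$ at the centre, however large the change.

Our results have three limitations. The constants in Theorem~\ref{upper} are large, and we have not studied the method by simulation. Adaptive power is proved only for model (\ref{model}), while Theorem~\ref{general} needs a well-chosen score. Finally, the last part of Theorem~\ref{valid} does not usefully cover strong common factors.

\section*{References}
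{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
Baranowski, R., Chen, Y. and Fryzlewicz, P. (2019). Narrowest-over-threshold detection of multiple change points and change-point-like features. \emph{J. R. Stat. Soc. B} 81.

Bastian, P., Tieplova, D., D\"ornemann, N. and Kutta, T. (2026). Change point detection and localization in high-dimensional time series. arXiv:2608.14344.

Chan, H. P. and Walther, G. (2015). Optimal detection of multi-sample aligned sparse signals. \emph{Ann. Statist.} 43.

Dieker, A. B. and Yakir, B. (2014). On asymptotic constants in the theory of extremes for Gaussian processes. \emph{Bernoulli} 20.

Dufresne, D. (1990). The distribution of a perpetuity, with applications to risk theory and pension funding. \emph{Scand. Actuar. J.}

Enikeeva, F. and Harchaoui, Z. (2019). High-dimensional change-point detection under sparse alternatives. \emph{Ann. Statist.} 47.

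Fan, Z. and Mackey, L. (2017). Empirical Bayesian analysis of simultaneous changepoints in multiple data sequences. \emph{Ann. Appl. Stat.} 11.

Fryzlewicz, P. (2024). Narrowest significance pursuit: inference for multiple change-points in linear models. \emph{J. Amer. Statist. Assoc.} 119.

H\"aggstr\"om, O. (1997). Infinite clusters in dependent automorphism invariant percolation on trees. \emph{Ann. Probab.} 25.

Harris, K. D. (2020). A shift test for independence in generic time series. arXiv:2012.06862.

Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58.

Hore, R. and Ramdas, A. (2026). Conformal changepoint localization. arXiv:2602.06267.

Ibragimov, I. A. and Has'minskii, R. Z. (1981). \emph{Statistical Estimation: Asymptotic Theory}. Springer.

Jirak, M. (2015). Uniform change point tests in high dimension. \emph{Ann. Statist.} 43.

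Koning, N. W. (2023). Measuring evidence against exchangeability and group invariance with e-values. arXiv:2310.01153.

Liu, H., Gao, C. and Samworth, R. J. (2021). Minimax rates in sparse, high-dimensional change point detection. \emph{Ann. Statist.} 49.

Moen, P. A. J., Glad, I. K. and Tveten, M. (2024). Efficient sparsity adaptive changepoint estimation. \emph{Electron. J. Stat.} 18.

Pilliat, E., Carpentier, A. and Verzelen, N. (2023). Optimal multiple change-point detection for high-dimensional data. \emph{Electron. J. Stat.} 17.

Tickle, S. O., Eckley, I. A. and Fearnhead, P. (2021). A computationally efficient, high-dimensional multiple changepoint procedure with application to global terrorism incidence. \emph{J. R. Stat. Soc. A} 184. arXiv:2011.03599.

von Bahr, B. and Esseen, C.-G. (1965). Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. \emph{Ann. Math. Statist.} 36.

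Vovk, V. and Wang, R. (2021). E-values: calibration, combination and applications. \emph{Ann. Statist.} 49.

Walter, V., Wright, F. A. and Nobel, A. B. (2015). Consistent testing for recurrent genomic aberrations. \emph{Biometrika} 102.

Wang, X., Zhou, L., Liu, J. and Feng, L. (2026). High-dimensional change point analysis for temporally dependent data. arXiv:2607.20828.
\par}

\pagebreak
\begin{center}\LARGE Supplementary Material\end{center}
\appendix

\section{Preliminary Lemmas}

We use three published results. Below, $\BM$ is a two-sided standard Brownian motion and $\mathcal E$ is a standard exponential variable.

\begin{lemma}\label{facts}
(i) (Hoeffding, 1963, Theorem 4.) If $\cS,\cS'$ are independent uniform $s$-subsets of $\{1,\ldots,d\}$ and $v\ge0$, then $\E(1+v)^{|\cS\cap\cS'|}\le(1+sv/d)^s$.

(ii) (von Bahr and Esseen, 1965.) For independent centred $Y_j$ and $0\le q\le1$, we have $\E|\sum_jY_j|^{1+q}\le2\sum_j\E|Y_j|^{1+q}$.

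(iii) (Dufresne, 1990.) The integral $\int_0^\infty e^{\BM(v)-v/2}dv$ has the law of $2/\mathcal E$.
\end{lemma}

The next three lemmas concern power. In each, (\ref{model}) holds and all observations used lie in its window. A bar over $F$ or $X$ denotes the triangular average in (\ref{stat}). We drop the index $i$ when discussing one variate.

\begin{lemma}\label{dense}
If $\beta\ge1$, $h\lambda\le1/64$ and $\sum_i(1-e^{-\Delta_i^2h/32})\ge16\sqrt{d\beta}$, then for some power of two $\theta\in[1/d,1]$ the dense score has $\PP(S_\tau<\beta)\le e^{-\beta}$.
\end{lemma}

\begin{lemma}\label{flags}
Let $k^2g\ge128$. Put $q_l=2e^{-k^2l/16}$, $\omega=4e^{-k^2g/16}$ and $p=3g\lambda+q_h$.

(i) If $\Delta_i=0$, then $\E F_{i,t}\le p$. Moreover, the probability that $F_{i,t}=1$ with no local change at distance less than $g$ from $t$ is at most $4\omega g\lambda+q_h$.

(ii) For any $\Delta_i$, we have $\E\bar F_{i,t}\le p+3g/M$.

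(iii) If $|\Delta_i|(1-|t-\tau|/g)\ge k$, then $\PP(F_{i,t}=0)\le2h\lambda+\omega$.
\end{lemma}

\begin{lemma}\label{sparse}
In the setting of Lemma~\ref{flags}, suppose that $|\Delta_i|\ge k$ for at least $s/2$ variates, and that
\[
h\lambda\le2^{-10},\qquad \max\{p,g/M\}\le1/100,\qquad 100\,\theta\le\min\{s/(dp),M/g\}.
\]
Then the sparse score has $S_\tau\ge\frac s8\log(1+\theta)-\beta$ with probability at least $1-e^{-s}-e^{-\beta}$.
\end{lemma}

\textbf{Proof of Lemma~\ref{dense}}: Let $Z^0$ be $Z_\tau$ computed without the shared change, so that $Z_\tau=Z^0+a$ with $a=\Delta_i\sqrt h/4$. Both $Z_{\tau-4h}$ and $Z_{\tau+4h}$ have the law of $Z^0$.

The contribution of $B$ to $Z^0$ is a difference of two i.i.d.\ variables, and so is symmetric. The contribution of the noise is independent of it. It is also symmetric under either of our assumptions, and its second moment is at most $1/4$. The characteristic function $\varphi$ of $Z^0$ is therefore real. Since $B$ contributes zero with probability at least $1-4h\lambda$,
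\[
\varphi(u)\ge1-u^2/8-8h\lambda\ge7/8-u^2/8.
\]
Write $X_t=1-e^{-Z_t^2/2}$, and let $U\sim N(0,1)$, so that $e^{-z^2/2}=\E\cos(Uz)$. We have
\[
\E\{U^2(1-\cos aU)\}=1-e^{-a^2/2}+a^2e^{-a^2/2}\le3(1-e^{-a^2/2}).
\]
It follows that
\[
\mu_i:=\E X_\tau-\E X_{\tau+4h}=\E\{(1-\cos aU)\varphi(U)\}\ge\tfrac12(1-e^{-a^2/2}).
\]
Hence $\mu=\sum_i\mu_i$ satisfies $8\sqrt{d\beta}\le\mu\le d$. As $X_t\in[0,1]$,
\[
\frac{\bar\ell_\tau}{\ell_\tau}=1+\frac{\theta(\bar X_\tau-X_\tau)}{1+\theta X_\tau}\le1+\theta(\bar X_\tau-X_\tau)+\theta^2 .
\]
Also $\E(\bar X_\tau-X_\tau)=-\mu_i/2$. Choose a power of two $\theta\in[\mu/(8d),\mu/(4d)]$. By independence,
\[
\E e^{-S_\tau}\le\exp(-\theta\mu/2+d\theta^2)\le\exp\{-\mu^2/(32d)\}\le e^{-2\beta}.
\]
Markov's inequality completes the proof. \QEDB

\textbf{Proof of Lemma~\ref{flags}}: The noise in $W_t(l)$ is sub-Gaussian with variance proxy $2/l$. Its absolute value therefore reaches $k/2$ with probability at most $q_l$. Over $l=g,2g,\ldots$, successive terms $(l/g)q_l$ decrease by a factor of at least two, so
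\[
\sum_lq_l\le\sum_l(l/g)q_l\le\omega\le1/4.
\]
Let $D_t$ be the distance from $t$ to the nearest jump of the variate, local or shared. Here a jump between times $u$ and $u+1$ has position $u$. If $D_t\ge l$, then $W_t(l)$ is pure noise. Using the largest bandwidth that does not exceed $D_t$ gives
\[
\PP(F_t=1\mid D_t)\le\one\{D_t<g\}+\sum_{l<h}q_l\one\{D_t<2l\}+q_h .
\]
If $\Delta_i=0$, then $\PP(D_t<l)\le2l\lambda$, and (i) follows. In general, $\PP(D_t<l)\le2l\lambda+\one\{|t-\tau|<l\}$. The triangular weights are at most $1/M$, so the triangular average of this bound is at most $2l(\lambda+1/M)$. This gives (ii).

For (iii), with probability at least $1-2h\lambda$ there is no local change at distance less than $h$ from $t$. Each $W_t(l)$ then equals $\Delta_i(1-|t-\tau|/l)$ plus noise, and we take a union bound over $l$. \QEDB

\textbf{Proof of Lemma~\ref{sparse}}: Write $S_\tau=N\log(1+\theta)-R$, where
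\[
N=\sum_{i\in\cS}F_{i,\tau},\qquad
R=\sum_{i\in\cS}\log\bar\ell_{i,\tau}+\sum_{i\notin\cS}\log\frac{\bar\ell_{i,\tau}}{\ell_{i,\tau}} .
\]
By Lemma~\ref{flags}(iii), each of the $s'\ge s/2$ variates with $|\Delta_i|\ge k$ is unflagged with probability at most $2^{-9}+4e^{-8}\le e^{-4}/4$. Hence
\[
\PP(N<s/4)\le2^{s'}(e^{-4}/4)^{s'/2}\le e^{-s}.
\]
For $i\notin\cS$ we have $\E\bar F_\tau=\E F_\tau\le p$, and
\[
\frac{\bar\ell_\tau}{\ell_\tau}=(1+\theta\bar F_\tau)\Big(1-\frac{\theta F_\tau}{1+\theta}\Big)\le1+\theta\bar F_\tau-\frac{\theta F_\tau}{1+\theta}.
\]
Using Lemma~\ref{flags}(ii) for $i\in\cS$, we obtain
\[
\log\E e^R\le s\theta p+\frac{3s\theta g}M+\frac{dp\,\theta^2}{1+\theta}\le\frac{5s}{100}\min\{\theta,1\}\le\frac s8\log(1+\theta).
\]
By Markov's inequality, $R\le\frac s8\log(1+\theta)+\beta$ with probability at least $1-e^{-\beta}$. \QEDB

We now turn to how precisely a jump can be located. Let $\phi_u$ be the density of a sequence of independent $N(\kappa\one\{t>u\},1)$ variables. For an integer $g\ge0$ and $G>0$, define
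\[
\Gamma(\kappa,g)=\int\frac{\phi_\tau^2}{\sum_{|u|\le g}\phi_{\tau+u}},\qquad
\Xi(G)=\int_{-G}^Ge^{\BM(v)-|v|/2}dv,\qquad
\gamma(G)=\E\frac1{\Xi(G)} .
\]

\begin{lemma}\label{gamma}
We have $\Gamma(\kappa,g)\le e^{\kappa^2g}/(2g+1)$. If $\kappa\to0$ and $\kappa^2g\to G$, then $\Gamma(\kappa,g)/\kappa^2\to\gamma(G)<\infty$. As $G\to\infty$, $\gamma(G)$ decreases to $\gamma(\infty)=1/6$.
\end{lemma}

For the lower bounds, consider one variate and disjoint blocks $(\tau_j-r,\tau_j+r]$, $j=1,\ldots,N$. We say that a jump can be \emph{hidden with variance $v$} if the variate is a fixed function of a random element which has laws $Q,P_1,\ldots,P_N$ with the following properties.
\begin{itemize}
\item Under $Q$, model (\ref{model}) holds on $(0,n]$ with $\Delta_i=0$ and i.i.d.\ $N(0,1)$ noise.
\item Each $P_j$ is a mixture of laws under which (\ref{model}) holds on block $j$, with the same noise law and $|\Delta_i|=\kappa$.
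\item The ratios $f_j=dP_j/dQ$ are independent under $Q$, and each has variance at most $v$.
\end{itemize}

\begin{lemma}\label{hide}
A jump can be hidden with each of the following variances:

(a) $v=\cosh(\kappa^2r)-1$;

(b) $v=C\kappa^4/\lambda^2$ for an absolute constant $C$, if $\kappa^2\le\lambda/8$;

(c) $v=(1/\lambda+2g+1)\Gamma(\kappa,g)$, if $\lambda>0$ and $0\le g<r$. In this case $P_j$ simply adds $\kappa\one\{t>\tau_j\}$ to a variate drawn from $Q$.
\end{lemma}

\textbf{Proof of Lemma~\ref{gamma}}: Under $\phi_\tau$, the process $\log(\phi_{\tau+u}/\phi_\tau)$ has the law of $Y_u=\BM(\kappa^2u)-\kappa^2|u|/2$. Thus $\Gamma=\E(\sum_{|u|\le g}e^{Y_u})^{-1}$. By convexity this is at most $(2g+1)^{-2}\sum_u\E e^{-Y_u}$, and $\E e^{-Y_u}=e^{\kappa^2|u|}$. This proves the first claim.

Next, $\kappa^2\sum_ue^{Y_u}$ is a Riemann sum for $\Xi(G)$. Its reciprocal is eventually bounded by a constant multiple of $\exp\{\sup_{|v|\le G+1}|\BM(v)|\}$, which is integrable. Dominated convergence gives the second claim, and also shows that $\gamma(G)\downarrow\gamma(\infty)$.

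By Lemma~\ref{facts}(iii), $1/\Xi(\infty)$ has the law of $\frac12(\mathcal E_1+\mathcal E_2)U(1-U)$. Here $\mathcal E_1,\mathcal E_2$ are independent standard exponentials, and $U=\mathcal E_1/(\mathcal E_1+\mathcal E_2)$ is uniform and independent of their sum. The mean is $\frac12\cdot2\cdot\frac16=\frac16$. \QEDB

\textbf{Proof of Lemma~\ref{hide}}: Write $\tau=\tau_j$.

(a) Under $Q$ take $B=0$. Under $P_j$ add $\sigma\kappa$ on $(\tau,\tau+r]$, where $\sigma$ is a uniform sign. If $T$ independent standard normal variables are shifted by $\sigma$ times a fixed vector with entries $\pm\kappa$, the likelihood ratio has second moment $\cosh(\kappa^2T)$. Here $T=r$, and different blocks involve different variables.

(b) Under $Q$ let $B_1=0$ and $B_{u+1}-B_u=\xi_u\zeta_u$, with independent $\xi_u\sim\mathrm{Bernoulli}(\lambda)$ and $\zeta_u\sim N(0,1)$. The random element is $(\xi,\zeta,\epsilon)$. We add the same signal as in (a), but produce it by shifting fewer variables.

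Let $u_1$ and $u_2$ be the first and last $u\in\{\tau+1,\ldots,\tau+r-1\}$ with $\xi_u=1$. If there are at least two such $u$, add $\sigma\kappa$ to $\zeta_{u_1}$, subtract it from $\zeta_{u_2}$, and add it to $\epsilon_t$ for $t\in(\tau,u_1]\cup(u_2,\tau+r]$. Otherwise add it to $\epsilon_t$ for all $t\in(\tau,\tau+r]$. The ratio $f_j$ involves only variables in block $j$. Also $\E f_j^2=\E\cosh(\kappa^2T)$, where $T$ is the number of shifted variables.

Put $T_1=u_1-\tau$ and $T_2=\tau+r-u_2$, with both equal to $r$ if there is no such $u$. Then $T\le T_1+T_2+2\le2(T_1+T_2)$. Each of $T_1,T_2$ is a truncated geometric variable, and is stochastically smaller than $(1+\mathcal E)/\lambda$. With $c=4\kappa^2/\lambda\le1/2$, convexity and the power series of $\cosh$ give
\[
\E f_j^2-1\le\E\cosh\{c(1+\mathcal E)\}-1\le4c^2\,\E\cosh\{(1+\mathcal E)/2\}.
\]
The last expectation is finite.

(c) Under $Q$ let $B_1=0$ and $B_{u+1}-B_u=\kappa\nu_u$, with independent $\nu_u\sim\mathrm{Poisson}(\lambda)$. Under $P_j$ add one to $\nu_\tau$. On the variables $(\nu,\epsilon)$, the likelihood ratio is $\nu_\tau/\lambda$.

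Let $\mathcal G_j$ consist of $K=\sum_{|u-\tau|\le g}\nu_u$ and the values $y_t-B_{\tau-g}$ for $t\in(\tau-g,\tau+g]$. Take as the random element all the $\mathcal G_j$, together with the $\nu_u$ and $\epsilon_t$ that enter none of them. These components are independent and determine the variate. Hence $f_j=\E_Q(\nu_\tau\mid\mathcal G_j)/\lambda$, and the $f_j$ are independent.

Given $K$, we may place the $K$ jumps at independent uniform positions $U_1,\ldots,U_K$ in $\{\tau-g,\ldots,\tau+g\}$. Then $f_j=K\,Q(U_1=\tau\mid\mathcal G_j)/\lambda$. Conditioning also on $U_2,\ldots,U_K$ can only increase the second moment. After those jumps are subtracted, the conditional probability is $\phi_\tau/\sum_{|u|\le g}\phi_{\tau+u}$, whose second moment is $\Gamma/(2g+1)$. Therefore
\[
\E f_j^2\le\frac{\E K^2}{\lambda^2}\cdot\frac{\Gamma}{2g+1}=\Big(\frac1\lambda+2g+1\Big)\Gamma ,
\]
as claimed. \QEDB

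\section{Proofs of Main Results}\label{sec:proofs}

\textbf{Proof of Theorem~\ref{valid}}: Fix a variate and write $\ell_j$ for $\ell_{i,t+j\delta}$, $|j|<M$. Under either stationarity assumption, all runs of $M$ consecutive terms have the same joint law. For $0\le u<M$ put
\[
A_u=\frac1M\sum_{j=0}^{M-1}\ell_{j-u},\qquad\text{so that}\qquad\bar\ell_{i,t}=\frac1M\sum_{u=0}^{M-1}A_u .
\]
If $\ell_0>0$, then every $A_u$ is positive. The pair $(\ell_0,A_u)$ has the law of $(\ell_u,A_0)$. By convexity of the reciprocal,
\[
\E\frac{\ell_0}{\bar\ell_{i,t}}\le\frac1M\sum_{u=0}^{M-1}\E\frac{\ell_0}{A_u}
=\frac1M\sum_{u=0}^{M-1}\E\frac{\ell_u}{A_0}=\PP(A_0>0)\le1 .
\]
Multiplying over independent variates gives $\E e^{S_t}\le1$, and Markov's inequality gives the tail bound. For $q$ groups, apply this to each group and combine the bounds by H\"older's inequality. \QEDB

\textbf{Proof of Theorem~\ref{general}}: Drop the index $i$ and put $\ell=\min\{f,16\}$. Considering $f\le16$ and $f>16$ separately gives
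\[
(f-1)(\ell-1)\le25(\sqrt f-1)^2,\qquad \max\{\sqrt f,f/4\}\le\sqrt f+\tfrac14(\sqrt f-1)^2 .
\]
Since $\E_Q(\sqrt f-1)^2=2H^2$, we obtain $\E_P\ell-\E_Q\ell\le50H^2$ and $\E_P\ell^{-1/2}\le1-H^2/2$.

In $\bar\ell_\tau$, the central block has weight $1/100$. Every other block has law $Q^-$ or $Q^+$, and these two laws have equal total weight. As $\E_Q\ell\le1$,
\[
\E\bar\ell_\tau=\E_Q\ell+(\E_P\ell-\E_Q\ell)/100\le1+H^2/2 .
\]
Whatever the dependence between blocks, H\"older's inequality gives
\[
\E(\bar\ell_\tau/\ell_\tau)^{1/3}\le(\E\bar\ell_\tau)^{1/3}(\E\ell_\tau^{-1/2})^{2/3}\le e^{-H^2/6}.
\]
Multiply over variates and apply Markov's inequality to $e^{-S_\tau/3}$.

For the converse, apply the Cauchy--Schwarz inequality on the acceptance and rejection regions of the test. This gives $\prod_i(1-H_i^2)\le2e^{-\beta/2}$. The claim follows from $1-H_i^2\ge e^{-2H_i^2}$. \QEDB

\textbf{Proof of Theorem~\ref{upper}}: We take $C=2^{20}$. Every significant interval meets a reported interval that is no longer than it. So it suffices to find a significant interval inside $(\tau-r/3,\tau+r/3]$.

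Put $r_*=\min\{r,1/\lambda\}\ge C$ and $w=\bar\kappa^2r_*$. Let $h$ be the power of two in $(2^{-11}r_*,2^{-10}r_*]$. Let $\zeta$ be the minimum inside the logarithm in (\ref{info}), so that $\I=s\log(1+\zeta)$.

\emph{Case 1: $w\le1$.} Then $\kappa<1$. We have $\chi\le w^2$, by the first term of $\chi$ if $r_*=r$ and by the second otherwise. Thus $C\beta\le\I\le s^2w^2/d$. At least $s/2$ variates have $\Delta_i^2h/32\ge w$, so
\[
\sum_i(1-e^{-\Delta_i^2h/32})\ge sw/4\ge16\sqrt{d\beta}.
\]
Lemma~\ref{dense} applies, and $I_\tau$ has half-length $7h\le r/3$.

\emph{Case 2: $w>1$.} Let $k^2$ be the largest power of two not exceeding $\min\{2^{28}\kappa^2,nd\}$, and put $g=\max\{1,128/k^2\}$. Let $M$ be the power of two in $(r/12,r/6]$, and let $\theta$ be the power of two in $(\zeta/2400,\zeta/1200]$. At least $s/2$ variates have $|\Delta_i|\ge k$. We check the other conditions of Lemma~\ref{sparse}.

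Either $g=1$ or $g\le2^{-20}/\kappa^2$. In both cases $g\le1/\bar\kappa^2$ and $g/M\le g/h\le2^{-9}$. Since $h\lambda\le2^{-10}$ and $k^2h\ge2^{16}$, we also have $p\le1/100$.

Next, $\chi\le\min\{e^{\kappa^2r},\bar\kappa^2/\lambda\}$, and so $3g\lambda\le3/\chi$. If $2^{28}\kappa^2\le nd$, then $k^2h/16\ge\kappa^2r_*$, which gives
\[
q_h\le2\max\{e^{-\kappa^2r},\lambda/\kappa^2\}\le2/\chi .
\]
Otherwise $q_h\le32/(k^2h)\le1/(nd)$. Hence $p\le5\max\{1/\chi,1/(nd)\}$. As $\zeta\le n$, this gives $s/(dp)\ge\zeta/5$. Also $M/g\ge r\bar\kappa^2/12\ge\zeta/12$. The condition on $\theta$ therefore holds.

By concavity, $s\log(1+\theta)\ge\I/2400\ge16\beta$. This shows that $1/d\le\theta\le n$, and $w>1$ gives $k^2\ge1/n$. So the score is in our list. Lemma~\ref{sparse} now gives $S_\tau\ge\beta$ with the stated probability, and $I_\tau$ has half-length at most $h+M\le r/3$. \QEDB

\textbf{Proof of Theorem~\ref{lower}}: Take $N=\lfloor n/(2r)\rfloor\ge n/(4r)$ disjoint blocks of length $2r$, with centres $\tau_j$. We construct a law $\mathbb Q$ with independent variates that have stationary differences on each block. We also construct mixtures $\PP_j$ of laws that have the required change at $\tau_j$. Their likelihood ratios $\Lambda_j=d\PP_j/d\mathbb Q$ will be independent under $\mathbb Q$, with $\E_{\mathbb Q}\Lambda_j^2\le e^{C\I}$.

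This is enough. Let $\mathcal A$ be the event that some reported interval lies inside a block. Validity gives $\mathbb Q(\mathcal A)\le\alpha$. By the Cauchy--Schwarz inequality,
\[
\frac1N\sum_j\PP_j(\mathcal A)\le\alpha+\Big\{\alpha\operatorname{Var}_{\mathbb Q}\Big(\frac1N\sum_j\Lambda_j\Big)\Big\}^{1/2}\le\alpha+(\alpha e^{C\I}/N)^{1/2}.
\]
Some component of some $\PP_j$ then satisfies the stated bound. In what follows, $g=\lfloor\kappa^{-2}\rfloor$. Then $2g+1\ge1/\bar\kappa^2$, and $g<r$ whenever $\kappa^2r>1$.

\emph{Case 1: $s\chi/d\le r\bar\kappa^2$.} We claim that a jump can be hidden with variance $v\le C\chi$. If the first term of $\chi$ is the smallest, use Lemma~\ref{hide}(a). Otherwise $\chi=\min\{y,y^2\}$ with $y=\bar\kappa^2/\lambda$. If $y\le1/8$, use part (b). If $y>1/8$ and $\kappa^2r\le1$, part (a) gives $v\le1\le64\chi$. If $y>1/8$ and $\kappa^2r>1$, part (c) and Lemma~\ref{gamma} give $v\le e(1+y)\le72e\chi$. This proves the claim.

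Let $\mathbb Q=Q^{\otimes d}$. Under $\PP_j$, give law $P_j$ to a uniformly chosen set of $s$ variates, and law $Q$ to the rest. Then $\Lambda_j$ is the average of $\prod_{i\in\cS}f_{i,j}$ over such sets. The $\Lambda_j$ are independent, and Lemma~\ref{facts}(i) gives
\[
\E_{\mathbb Q}\Lambda_j^2\le\E(1+v)^{|\cS\cap\cS'|}\le(1+Cs\chi/d)^s\le e^{C\I}.
\]
Only the single null law $Q^{\otimes d}$ has been used, which proves the last sentence of the theorem.

\emph{Case 2: $s\chi/d>r\bar\kappa^2$.} Since $\cosh y-1\le y$ on $[0,1]$, we must have $\kappa^2r>1$. Hence $r\bar\kappa^2\ge1$. Under $\mathbb Q$, add to i.i.d.\ $N(0,1)$ noise one step of size $\kappa$ in each block of each of the first $s$ variates. Choose the positions of the steps independently and uniformly from the $2r-1$ positions that the block contains. The differences are then stationary on each block. Under $\PP_j$, put all $s$ steps of block $j$ at $\tau_j$.

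The level at the start of each block is deterministic, so the $\Lambda_j$ are independent. By Lemma~\ref{gamma},
\[
\E_{\mathbb Q}\Lambda_j^2\le\{(2r-1)\Gamma(\kappa,g)\}^s\le(2er\bar\kappa^2)^s\le(1+r\bar\kappa^2)^{4s}=e^{4\I},
\]
which completes the proof. \QEDB

\textbf{Proof of Theorem~\ref{sharp}(a)}: Fix a small $\varepsilon>0$, and then a large constant $G$. Limits are taken with these fixed. Note that $L\to\infty$.

\emph{The procedure.} Put $k=\kappa/2$ and $g=\lceil G/\kappa^2\rceil$. By (\ref{regime}) we can choose $h$, with $h/g$ a power of two, such that
\[
\kappa^2h/\log x\to\infty,\qquad\kappa^2h=o(\sqrt x),\qquad h=o(r).
\]
In particular, $h\lambda\to0$. Let $F_t$ be the flag with parameters $k,g,h$, and let $m_t$ be the mean of the variate over $(t-h,t+h]$. Define
\[
\hat a_t=W_t(h)/\kappa,\qquad V_t(v)=\kappa\int_t^{t+v/\kappa^2}(y_{\lceil z\rceil}-m_t)\,dz\quad(|v|\le G).
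\]
Let $\psi:\mathbb R\to[0,1]$ be continuous, equal to one for $1\le|a|\le A$, and zero unless $1/2<|a|<2A$. The functional
\[
\Psi(a,V)=\psi(a)\min\Big\{G,\ \Big(|a|\int_{-G}^Ge^{-aV(v)}dv\Big)^{-1}\Big\}
\]
is bounded and continuous on $\mathbb R\times C[-G,G]$. Up to truncation, it is the posterior density of a jump at $t$, divided by the size of the jump.

Use the score $1+\theta X_t$, where
\[
X_t=F_t\,\Psi(\hat a_t,V_t),\qquad\theta=\sqrt{12Lx/d}\to0,\qquad b=M=h,\qquad\delta=1 .
\]
Test only at multiples of $\lceil1/(\kappa^2L)\rceil$, with threshold $\beta=L+2\log L$, and select intervals as in TENT. There are at most $Le^L$ tests, and the score is unchanged by adding a constant. By Theorem~\ref{valid}, the procedure is $(1/L)$-valid.

Let $t$ be the tested time nearest to $\tau$, so that $\kappa^2|t-\tau|\to0$. Since $h=o(r)$, it suffices to show that $\PP(S_t\ge\beta)\to1$.

\emph{A single jump.} Suppose that $(t-h,t+h]$ contains exactly one jump, of size $a\kappa$ at position $t+u/\kappa^2$, with $|u|\le G$. If $(a,u)$ stays bounded, then $\hat a_t-a\to0$ in probability, because $\kappa^2h\to\infty$. For the same reason, $m_t$ differs from the midpoint of the two levels by $o_P(\kappa)$. By Donsker's theorem, along any sequence on which $(a,u)$ converges, $(\hat a_t,V_t)$ converges weakly to the corresponding $(a,V^{a,u})$, where
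\[
V^{a,u}(v)=\BM(v)+\tfrac a2(|v-u|-|u|).
\]
If instead $|a|\to\infty$, then $\psi(\hat a_t)\to0$ in probability. Arguing along subsequences, for $j=1,2$,
\begin{equation}\label{conv}
\E\Psi(\hat a_t,V_t)^j-\E\Psi(a,V^{a,u})^j\to0\quad\text{uniformly over $a\in\mathbb R$ and $|u|\le G$.}
\end{equation}

Let $Y=\int_{-G}^Ge^{-aV^{a,0}(v)}dv$. By Brownian scaling, $Y$ has the law of $a^{-2}\Xi(a^2G)$. So for $1\le|a|\le A$,
\begin{equation}\label{first}
\E\Psi(a,V^{a,0})\ge|a|\,\E\min\{G/A,1/\Xi(\infty)\}.
\end{equation}
By the Cameron--Martin formula, the law of $V^{a,u}$ has density $e^{-aV(u)}$ with respect to that of $V^{a,0}$. So for $|a|\ge1/2$,
\begin{equation}\label{second}
\int_{-G}^G\E\Psi(a,V^{a,u})^2du=\E\{\Psi(a,V^{a,0})^2Y\}\le\E\frac1{a^2Y}=\gamma(a^2G)\le\gamma(G/4).
\end{equation}
For smaller $|a|$ the integral is zero. The integrand is continuous in $(a,u)$ and has compact support, so its Riemann sums in $u$ converge uniformly in $a$.

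\emph{Unaffected variates.} We cover all configurations of local changes by three events, and bound the contribution of each to $\E X_t^2$.
\begin{itemize}
\item There are at least two local changes in $(t-h,t+h]$. This contributes at most $G^2(2h\lambda)^2=o(1/x)$.
\item There is none at distance less than $g$ from $t$. By Lemma~\ref{flags}(i), this contributes at most $\{16G^3e^{-G/64}+o(1)\}/x$.
\item There is exactly one in $(t-h,t+h]$, at distance less than $g$ from $t$. Each position has probability at most $\lambda$, and the law of the size is the same at each position. By (\ref{conv}) and (\ref{second}), this contributes at most $\{\gamma(G/4)+o(1)\}/x$.
\end{itemize}
By Lemma~\ref{gamma}, $\E X_t^2\le(1/6+\varepsilon)/x$ for large $G$ and $n$. Stationarity and Jensen's inequality give $\E\bar X_t=\E X_t$ and $\E\bar X_t^2\le\E X_t^2$.

\emph{Affected variates.} With probability $1-o(1)$, the shared change is the only jump in $(t-h,t+h]$. By Lemma~\ref{flags}(iii), $\PP(F_t=0)\le4e^{-G/64}+o(1)$. Together with (\ref{conv}), (\ref{first}) and Lemma~\ref{gamma}, this gives $\E X_t\ge(1/6-\varepsilon)|\Delta_i|/\kappa$ for large $G$ and $n$. By Lemma~\ref{flags}(ii), $\E\bar X_t\le G(p+3g/h)\to0$.

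\emph{Summing over variates.} Since $y-y^2/2\le\log(1+y)\le y$ for $y\ge0$,
\[
S_t\ge T:=\sum_i\big\{\theta(X_{i,t}-\bar X_{i,t})-\theta^2X_{i,t}^2/2\big\}.
\]
Put $z=\|\Delta\|_1/\rho\ge1+\eta$. Then $\theta^2d/x=12L$ and $\theta s\le\theta\|\Delta\|_1/\kappa=12Lz$. Hence, for large $n$,
\[
\E T\ge12Lz\{1/6-\varepsilon-o(1)\}-6L(1/6+\varepsilon)\ge L(2z-1-19\varepsilon z).
\]
Also $\operatorname{Var}T=O(\theta^2d/x+\theta^2s)=O(Lz)$. If $\varepsilon$ is small in terms of $\eta$, then $\E T-\beta$ is at least a positive constant times $Lz$. Chebyshev's inequality gives $\PP(S_t<\beta)=O(1/L)$. All of these bounds are uniform in $\tau$, $\Delta$ and the laws of the local changes. \QEDB

\textbf{Proof of Theorem~\ref{sharp}(b)}: By Lemma~\ref{gamma}, we can fix a large $G$ and a small $q\in(0,1)$ with
\[
6\gamma(G)(1+q)(1-\eta/2)<1 .
\]
Put $g=\lfloor G/\kappa^2\rfloor$. Apply Lemma~\ref{hide}(c) to $N$ disjoint blocks of half-length $g+1$ with centres in $[n/4,3n/4]$. We can take $\log N=L-O(1)$. Since $\lambda g\to0$, Lemma~\ref{gamma} gives $v=x\{\gamma(G)+o(1)\}$.

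Let $\mathbb Q=Q^{\otimes d}$. Under $\PP_j$, give each variate a jump $\kappa$ at $\tau_j$, independently with probability
\[
\pi=(1-\eta/2)\frac{\rho}{\kappa d}=(1-\eta/2)\sqrt{\frac{12L}{dx}} .
\]
By (\ref{regime}), $\pi\to0$ and $d\pi\to\infty$. So $\|\Delta\|_1\ge(1-\eta)\rho$ with probability tending to one.

The likelihood ratios $\Lambda_j=\prod_i\{1+\pi(f_{i,j}-1)\}$ are independent under $\mathbb Q$. For $y\ge-\pi$, Taylor's theorem gives
\[
(1+y)^{1+q}\le1+(1+q)y+\frac{q(1+q)}{2(1-\pi)}\,y^2 .
\]
Therefore, for large $n$,
\[
\log\E_{\mathbb Q}\Lambda_j^{1+q}\le\frac{q(1+q)}{2(1-\pi)}\,d\pi^2v
=6q(1+q)(1-\eta/2)^2\{\gamma(G)+o(1)\}L\le q(1-\eta/2)L .
\]
By Lemma~\ref{facts}(ii),
\[
\E_{\mathbb Q}\Big|\frac1N\sum_j\Lambda_j-1\Big|^{1+q}\le2N^{-q}\big(1+e^{q(1-\eta/2)L}\big)\to0 .
\]
The total variation distance between $\mathbb Q$ and $N^{-1}\sum_j\PP_j$ thus tends to zero. The two error probabilities of any test must then sum to at least $1-o(1)$. \QEDB

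\section{TENT Pseudo-Code and Computational Discussion}

For a change in mean, the procedure has three steps.
\begin{enumerate}
\item[] \textbf{Step 0}: Compute the cumulative sums of each variate, list the $J$ dense and sparse scores, and set $\beta=\log(nJ/\alpha)$.
\item[] \textbf{Step 1}: For each score, compute $S_t$ at every $t$ with $I_t\subseteq(0,n]$. Store $I_t$ if $S_t\ge\beta$.
\item[] \textbf{Step 2}: Sort the stored intervals by length. Report each one that is disjoint from those reported before it.
\end{enumerate}
Each $W_{i,t}(l)$ takes constant time. The flag for $(k,g,h)$ follows in constant time from the flag for $(k,g,h/2)$. A triangular average is two passes of an ordinary moving average. Step 1 therefore takes $O(ndJ)$ operations, and Step 2 takes $O\{nJ\log(nJ)\}$. The total cost is linear in the size $nd$ of the data, up to logarithmic factors, whatever the number of changes.

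\end{document}
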